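# A short proof of the characterization of ext-int. one affine functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandyopadhyay and Sil proved that a function $f(\xi,\eta)$ of two exterior forms is affine in all directions $(a\wedge b,\,a\lrcorner b)$ if and only if it is an affine function of the wedge powers of $\xi$ and of $*\eta$. We give a short, self-contained proof. Each derivative of the function, evaluated on products of 1-forms, is alternating in all the factors, so Taylor's formula is already the required representation. We also prove the equivalence with polyaffinity and quasiaffinity.

## 1. The theorem

Write $\Lambda^j=\Lambda^j(\mathbb R^n)$, so that $\Lambda^j=0$ for $j>n$, and identify $\Lambda^1$ with $\mathbb R^n$. Powers are wedge powers, with $\xi^0=1$. For $a\in\Lambda^1$, the interior product $a\lrcorner$ is the adjoint of $a\wedge$. For a differential form $\omega$ we put
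$$d\omega=\sum_i e^i\wedge\partial_i\omega,\qquad \delta\omega=\sum_i e^i\lrcorner\,\partial_i\omega .$$
As usual, $W_0^{1,\infty}=W^{1,\infty}\cap W_0^{1,1}$. On a bounded open set, its elements extend by zero to compactly supported Lipschitz maps on $\mathbb R^n$.

Fix $1\le k\le n-1$ and set
$$p=k+1,\qquad q=n-k+1 .$$
For $\xi\in\Lambda^{k+1}$ and $\eta\in\Lambda^{k-1}$ let
$$M(\xi,\eta)=\big(\xi,\dots,\xi^{\lfloor n/p\rfloor},\ *\eta,\dots,(*\eta)^{\lfloor n/q\rfloor}\big).$$

**Theorem** (Bandyopadhyay–Sil [1, Theorem 1 and §5]). *For any function $f:\Lambda^{k+1}\times\Lambda^{k-1}\to\mathbb R$, the following are equivalent.*

**(i)** *$f$ is ext-int. polyaffine: each of $f$ and $-f$ is a convex function of $M$.*

**(ii)** *$f$ is ext-int. quasiaffine: it is Borel measurable and locally integrable, and*
$$\int_\Omega f(\xi+d\omega,\eta+\delta\omega)\,dx=|\Omega|\,f(\xi,\eta)$$
*for all $\xi,\eta$, all bounded open $\Omega\subset\mathbb R^n$ and all $\omega\in W_0^{1,\infty}(\Omega;\Lambda^k)$.*

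**(iii)** *$f$ is ext-int. one affine: $t\mapsto f(\xi+t\,a\wedge b,\ \eta+t\,a\lrcorner b)$ is affine for all $\xi,\eta$, all $a\in\Lambda^1$ and all $b\in\Lambda^k$.*

**(iv)** *There are $c_s\in\Lambda^{ps}$ and $d_r\in\Lambda^{qr}$ such that, for all $\xi,\eta$,*
$$f(\xi,\eta)=\sum_{s=0}^{\lfloor n/p\rfloor}\langle c_s,\xi^s\rangle+\sum_{r=0}^{\lfloor n/q\rfloor}\langle d_r,(*\eta)^r\rangle .$$

The main content is (iii) ⇒ (iv), where no regularity of $f$ is assumed. Other sign conventions for $\lrcorner$ or $\delta$ amount to replacing $\eta$ by $-\eta$. This preserves (iv), so it does not affect the theorem.

## 2. Previous proofs and what is new

The proof in [1] has two stages. The first treats a single form: a function of $\xi$ that is affine in all directions $a\wedge b$ equals $\sum_s\langle c_s,\xi^s\rangle$. This result has been proved in three ways.

- Bandyopadhyay, Dacorogna and Sil [2, Theorem 3.3] show by induction on $n$ that the function is a polynomial. They then show that its monomials involve disjoint multi-indices, and establish a sign rule relating the coefficients.
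- The proof in [1] is another induction on $n$. It rests on two lemmas about signs of multi-indices, which need a further induction.
- Bandyopadhyay and Sil [3, Theorem 3.4] transfer the problem to matrices. This deduction is short, but it needs their transfer theorem and the classical characterization of rank-one affine functions by minors.

The second stage of [1] applies the single-form result in each variable, separates homogeneous parts, and eliminates each mixed coefficient using specially chosen forms. For (i) ⇒ (ii) ⇒ (iii), that paper refers to Sil's thesis.

Sil [4, §3.3] extended the single-form result to several forms, by an induction starting from [2]. Šilhavý [5] also characterized the quasiaffine functions of several closed forms. I cite [5] for its statement only, and compare methods with [1–4].

**What is new** is the proof of (iii) ⇒ (iv) in Section 3, which replaces both stages by one argument. It uses no induction on the dimension or on the number of forms, no multi-index or sign calculations, no parity cases, and no earlier characterization theorem. The mixed terms vanish simply because $\xi\wedge *\eta$ has degree $n+2$.

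The starting idea comes from the theory of null Lagrangians. For a rank-one affine function $E$, polarization shows that $D^sE\,[v_1\otimes w_1,\dots,v_s\otimes w_s]$ is alternating in $w_1,\dots,w_s$. See Ball [6], Ball–Currie–Olver [7], and the account in Guerra [8, §4]. There each direction has one distinguished factor $w_i$. The observation here is that *every* factor of a decomposable form can play this role. The derivative is therefore alternating in all the factors at once, and that is the desired conclusion.

Step 1 below uses the tangential–normal decomposition, as does [1]. Section 4 uses the standard exactness argument for wedge products [2, 9], and the classical device of piecewise affine test functions, in the spirit of Morrey [10].

We need only three basic facts of exterior algebra. Here $a\in\Lambda^1$ and $b\in\Lambda^k$.

**(A)** $\ a\wedge(a\wedge b)=0$, $\ a\lrcorner(a\lrcorner b)=0$, and $\ a\lrcorner(a\wedge b)+a\wedge(a\lrcorner b)=|a|^2b$.

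**(B)** $\ *(a\lrcorner b)=(-1)^{k-1}a\wedge *b$.

**(C)** A real multilinear function of $a_1,\dots,a_N\in\Lambda^1$ that vanishes whenever two arguments are equal has the form $\langle c,a_1\wedge\dots\wedge a_N\rangle$ with $c\in\Lambda^N$. This is the universal property defining the exterior power.

## 3. Proof of (iii) ⇒ (iv)

Define $F$ on $V=\Lambda^p\times\Lambda^q$ by $F(\xi,*\eta)=f(\xi,\eta)$. For $a\in\Lambda^1$, consider the linear subspace
$$V_a=\{(a\wedge\beta,\ a\wedge\gamma):\ \beta\in\Lambda^{p-1},\ \gamma\in\Lambda^{q-1}\}\subset V .$$

**Step 1. $F$ is affine on every line whose direction lies in some $V_a$.**

We may assume $|a|=1$. Given $\beta$ and $\gamma$, use (B) to write $a\wedge\gamma=*(a\lrcorner\theta)$ with $\theta\in\Lambda^k$, and put
$$b=a\lrcorner(a\wedge\beta)+a\wedge(a\lrcorner\theta).$$
By (A), $a\wedge b=a\wedge\beta$ and $a\lrcorner b=a\lrcorner\theta$. Thus $(a\wedge\beta,a\wedge\gamma)=(a\wedge b,*(a\lrcorner b))$, and (iii) applies.

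**Step 2. $F$ is a polynomial, and its directional derivatives satisfy**
$$\partial_u\partial_vF\equiv0\qquad\text{for all }u,v\in V_a. \tag{1}$$

Each standard basis vector of $V$ lies in some $V_{e^i}$, so $F$ is affine in each coordinate separately. Applying the identity $F(t,y)=(1-t)F(0,y)+tF(1,y)$ to each coordinate $t$ in turn, with $y$ the other coordinates, shows that $F$ is a polynomial. If $u,v\in V_a$, then also $u+v\in V_a$, and Step 1 gives
$$2\,\partial_u\partial_vF=\partial_{u+v}^2F-\partial_u^2F-\partial_v^2F=0 .$$

**Step 3. The derivatives of $F$ factor through the wedge product.**

Fix $s,r\ge0$. For $\xi_i\in\Lambda^p$ and $\zeta_j\in\Lambda^q$, consider the multilinear function
$$T(\xi_1,\dots,\xi_s,\zeta_1,\dots,\zeta_r)=\partial_{(\xi_1,0)}\cdots\partial_{(\xi_s,0)}\,\partial_{(0,\zeta_1)}\cdots\partial_{(0,\zeta_r)}F(0).$$
Substitute a wedge product of 1-forms for each argument. The result is a multilinear function of $ps+qr$ one-forms. Suppose that two of these are equal to the same $a$.

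- If they occur in the same argument, that argument is zero, so the value is zero.
- If they occur in different arguments, two of the directions of differentiation lie in $V_a$. Derivatives commute, so the value is zero by (1).

By (C), there is $c_{s,r}\in\Lambda^{ps+qr}$ such that
$$T(\xi_1,\dots,\xi_s,\zeta_1,\dots,\zeta_r)=\langle c_{s,r},\ \xi_1\wedge\dots\wedge\xi_s\wedge\zeta_1\wedge\dots\wedge\zeta_r\rangle$$
whenever all arguments are products of 1-forms. By multilinearity, this holds for all arguments. For $s=r=0$ it just means $c_{0,0}=F(0)$.

**Conclusion.** Taylor's formula for the polynomial $F$ now reads
$$F(\xi,\zeta)=\sum_{s,r\ge0}\frac1{s!\,r!}\,\langle c_{s,r},\ \xi^s\wedge\zeta^r\rangle . \tag{2}$$
Terms with $ps+qr>n$ vanish. Since $p+q=n+2$, these include all terms with $s,r\ge1$. Setting $\zeta=*\eta$ gives (iv). ∎

## 4. The remaining implications

Statement (iv) says exactly that $f$ is an affine function of $M$.

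**(iv) ⇒ (i) ⇒ (iii).** The first implication is immediate. For the second, note that $(\xi+t\,a\wedge b)^s$ is affine in $t$, because every term of higher order contains the factor $a$ twice. By (B), the same holds for $(*(\eta+t\,a\lrcorner b))^r$. So $M$ is affine on each line occurring in (iii). By (i), both $f$ and $-f$ are convex on that line, so $f$ is affine on it. ∎

**(iv) ⇒ (ii).** The function $f$ is a polynomial, and (B) gives $*\delta\omega=(-1)^{k-1}d(*\omega)$. Extend $\omega$ by zero. It then suffices to prove that, coefficient by coefficient,
$$\int_{\mathbb R^n}\big[(\alpha+d\varphi)^s-\alpha^s\big]\,dx=0$$
for every constant $j$-form $\alpha$ and every compactly supported Lipschitz $(j-1)$-form $\varphi$.

Suppose first that $\varphi$ is smooth. Each term in the expanded integrand has the form $\pm\,d\varphi\wedge\psi=\pm\,d(\varphi\wedge\psi)$ with $\psi$ closed. Its coefficients are sums of partial derivatives of compactly supported functions, so they integrate to zero. The Lipschitz case follows by mollification and dominated convergence. ∎

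**(ii) ⇒ (iii).** Fix $\xi,\eta,b$ and put
$$g(a)=f(\xi+a\wedge b,\ \eta+a\lrcorner b),\qquad a\in\mathbb R^n .$$
Let $a$ be an interior point of an $n$-simplex with vertices $v_0,\dots,v_n$, and set
$$u(x)=1+\min_i\langle v_i-a,x\rangle,\qquad \Omega=\{u>0\}.$$
Since $a$ is interior, $u(x)\le1-\varepsilon|x|$ for some $\varepsilon>0$. Hence $\Omega$ is a bounded convex open neighbourhood of $0$, and $u\in W_0^{1,\infty}(\Omega)$.

Almost everywhere, $a+\nabla u$ equals one of the $v_i$. Let $\lambda_i$ be the fraction of $\Omega$ on which it equals $v_i$. Then $\sum\lambda_i=1$, and $\int_\Omega\nabla u=0$ gives $\sum\lambda_iv_i=a$. Thus the $\lambda_i$ are the barycentric coordinates of $a$, and they depend affinely on $a$.

The form $\omega=ub$ satisfies $d\omega=\nabla u\wedge b$ and $\delta\omega=\nabla u\lrcorner b$. Applying (ii) at the point $(\xi+a\wedge b,\ \eta+a\lrcorner b)$ gives
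$$g(a)=\frac1{|\Omega|}\int_\Omega g(a+\nabla u)\,dx=\sum_{i=0}^n\lambda_i\,g(v_i).$$
So $g$ is affine in the interior of every simplex. Every segment lies in such an interior, so $g$ is affine on every line. This gives (iii) and completes the proof of the theorem. ∎

## 5. Remarks

**1.** Since $p+q=n+2$, the inequalities $2p\le n$ and $2q\le n$ cannot both hold. So at least one of the two sums in (iv) is affine, as observed in [1].

**2.** Steps 2 and 3 do not depend on the number of forms, or on any relation between their positive degrees. Suppose $F:\Lambda^{p_1}\times\dots\times\Lambda^{p_m}\to\mathbb R$, with all $p_j\ge1$, is affine in all directions $(a\wedge\beta_1,\dots,a\wedge\beta_m)$. Taking $s_j$ derivatives in the $j$-th variable in Step 3 turns (2) into
$$F(\xi_1,\dots,\xi_m)=\sum_{s_1,\dots,s_m\ge0}\frac{\langle c_{s_1,\dots,s_m},\ \xi_1^{s_1}\wedge\dots\wedge\xi_m^{s_m}\rangle}{s_1!\cdots s_m!}.$$
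This is the representation in [4, 5]. For $m=1$ it is that of [2]. For $p_1=\dots=p_m=1$ it says that rank-one affine functions are affine combinations of minors. The same argument therefore proves the representation theorems on which the earlier routes depend.
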